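\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ob}{\overline{\omega}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\textsc{\Large\textbf{Well-posedness and generic singularity formation for the\\ degenerate Kolmogorov model of turbulence in any dimension}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

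\subsubsection*{Abstract}
{\footnotesize
We consider Kolmogorov's two-equation model on the torus $\T^d$, allowing the mean turbulent kinetic energy $k$ to vanish. In every dimension, we prove local well-posedness for all smooth $k_0\geq0$, with no assumption on $\sqrt{k_0}$. For $d=1$, we also prove it when $u_0$, $\om_0$ and $\sqrt{k_0}$ are merely Lipschitz.

We then show that, for $d\geq2$, every solution for which $k_0$ vanishes somewhere, but not identically, blows up in finite time, whatever the initial velocity. This holds if and only if the damping parameter satisfies $\al_2\geq1/2$, a range which contains Kolmogorov's value $7/11$. For $d=1$ and an explicit range of parameters, we determine exactly which data give global solutions.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76F60, 35K65, 35B44 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Kolmogorov two-equation model; degenerate parabolic system; local well-posedness; global regularity; finite time blow-up.}

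\section{Introduction}

Kolmogorov \cite{Kol} (see \cite{Spa} for a translation) proposed to describe a turbulent flow through its mean velocity $u$, a mean frequency $\om>0$ of the fluctuations and their mean kinetic energy $k\geq0$. In terms of the eddy viscosity $\mu:=k/\om$, his equations are
\begin{equation}\label{eq:K}
\left\{\begin{array}{l}
\p_tu+(u\cdot\nabla)u+\nabla\pi-\nu\dv(\mu\,\D u)=0,\qquad \dv u=0,\\[1ex]
\p_t\om+u\cdot\nabla\om-\al_1\dv(\mu\nabla\om)=-\al_2\,\om^2,\\[1ex]
\p_tk+u\cdot\nabla k-\al_3\dv(\mu\nabla k)=-k\,\om+\al_4\,\mu\,|\D u|^2.
\end{array}\right.
\end{equation}
Here $\D u$ is the symmetric gradient and $\nu,\al_1,\dots,\al_4$ are positive parameters. We work on $\T^d=(\R/2\pi\mathbb Z)^d$. For $d=1$, following \cite{FG1}, we understand \eqref{eq:K} without the pressure and the constraint $\dv u=0$, and with $\D u=\p_xu$. The system is parabolic where $k>0$, and has no diffusion on the laminar set $\{k=0\}$.

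\subsection*{Previous mathematical results}

Global weak solutions were constructed by Mielke and Naumann \cite{MN} when $k_0$ has a positive lower bound, and by Bul\'i\v{c}ek and M\'alek \cite{BM} when $\log k_0\in L^1$. For $\min k_0>0$, Kosewski and Kubica obtained local strong solutions \cite{KK1}, and global ones for small data when $\al_2>1/2$ \cite{KK2}.

The study of strong solutions with vanishing $k_0$ was begun by Fanelli and Granero-Belinch\'on \cite{FG1}. For $d=1$, they proved local well-posedness when $u_0,\om_0,\sqrt{k_0}\in H^m$, with $m\geq2$. They also proved blow-up, by a mechanism of Burgers type, when $u_0$ is odd, $\om_0$ and $k_0$ are even, $k_0(0)=0$ and $\p_xu_0(0)<0$. The general behaviour of solutions is left there as an open question. For simplified one-dimensional systems, related to those introduced by Mielke \cite{Mie}, the same authors exhibited a second mechanism, involving the curvature \cite{FG2}.

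Cuvillier, Fanelli and Salguero \cite{CFS} extended the local theory to $d\geq2$, for $u_0,\om_0,\sqrt{k_0}\in H^s$ with $s>1+d/2$. They left open whether the blow-up results extend to higher dimension.

Both \cite{FG1} and \cite{CFS} require $\sqrt{k_0}\in C^1$. This excludes every $k_0$ with a non-degenerate zero, for instance $k_0=1-\cos x_1$.

\subsection*{Contents of the paper and main results}

We use the class in which uniqueness is established in \cite{FG1,CFS}.

\begin{defi}
A datum $(u_0,\om_0,k_0)$ is \emph{admissible} if $\om_0>0$, $k_0\geq0$, the functions $u_0,\om_0,\sqrt{k_0}$ are Lipschitz, and $\dv u_0=0$ when $d\geq2$. A \emph{Lipschitz solution} on $[0,T]$ is a continuous triplet $(u,\om,k)$ which solves \eqref{eq:K} in the sense of distributions and satisfies
\[
\om>0,\qquad k\geq0,\qquad \nabla u,\ \nabla\om,\ \nabla\sqrt k\ \in L^\infty([0,T]\times\T^d).
\]
On a half-open time interval, we require this on each compact subinterval.
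\end{defi}

We write $\om_*=\min\om_0$ and $\om^*=\max\om_0$. Integrals without a domain are taken over $\T^d$, with the measure normalised to have total mass $1$.

\paragraph{Well-posedness.}
In one dimension, solutions exist in the whole uniqueness class.

\begin{thm}\label{t:lip}
Let $d=1$. Every admissible datum has a unique maximal Lipschitz solution, defined on some interval $[0,T^*[$. Moreover:
\begin{enumerate}[(a)]
\item $T^*$ has a positive lower bound depending only on the parameters and on upper bounds for $1/\om_*$ and $\|(u_0,\om_0,\sqrt{k_0})\|_{W^{1,\infty}}$;
\item if $T^*<+\infty$, then $\|\p_x(u,\om,\sqrt k)\|_{L^\infty}$ is unbounded on $[0,T^*[$;
\item if $\min k_0>0$, then $T^*=+\infty$.
\end{enumerate}
\end{thm}

For the data of \cite{FG1}, the continuation criterion of that paper shows that the $H^m$ regularity persists on all of $[0,T^*[$. Global existence for $k$ bounded away from zero is asserted in passing in \cite{FG1}, without proof. We know of no proof in the literature, and we give one for arbitrary parameters and large data.

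The next theorem removes the hypothesis on $\sqrt{k_0}$, in every dimension.

\begin{thm}\label{t:sob}
Let $d\geq1$ and let $m>1+d/2$ be an integer. Let $u_0,\om_0\in H^m$ and $k_0\in H^{m+1}$, with $\om_0>0$, $k_0\geq0$, and $\dv u_0=0$ if $d\geq2$. Then there is a unique maximal Lipschitz solution such that
\[
(u,\om,k)\in L^\infty_{\rm loc}\big([0,T^\sharp[\,;H^m\times H^m\times H^{m+1}\big),\qquad T^\sharp>0 .
\]
If $T^\sharp<+\infty$, then $\|(\nabla u,\nabla\om,\nabla^2k)\|_{L^\infty}$ is unbounded on $[0,T^\sharp[$. In particular, $T^\sharp$ does not depend on $m$, and smooth data give smooth solutions.
\end{thm}

In \cite{FG1}, the unknown $\sqrt k$ is introduced to handle a term of the form $\int\p_x^mk\,\p_xu\,\p_x^{m+1}u$. We give $k$ one more derivative than $u$ and $\om$ instead, which makes that term harmless. The price is that derivatives of order $m+1$ of $u$ and $\om$ enter the estimate for $k$. However, they always carry a factor $k$ or $\nabla k$, and $|\nabla k|\lesssim\sqrt k$ by Glaeser's inequality \cite{Gla}, so the degenerate dissipation controls them. This use of Glaeser's inequality is classical for linear equations \cite{OR}. At finite regularity, Theorem \ref{t:sob} and the result of \cite{CFS} are not comparable. For smooth data, Theorem \ref{t:sob} is strictly more general.

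\paragraph{Singularity formation.}
For $\gamma\geq1$, define
\[
\tau_\gamma(t):=\frac{\al_3}{\om^*}\int_0^t(1+\al_2\om^*s)^{1-\gamma/\al_2}\,ds .
\]
This function is unbounded on $\R_+$ if and only if $\gamma\leq2\al_2$.

\begin{thm}\label{t:blow}
Let $(u,\om,k)$ be a Lipschitz solution on $[0,T]$, with $\min k_0=0$.
\begin{enumerate}[(a)]
\item If $d\geq2$, there is a constant $C_d$, depending only on $d$, such that
\[
\tau_1(T)\int k_0\,\leq\,C_d .
\]
\item If $d=1$, then, for all $\theta\in\,]0,1[$ and $\gamma=1+1/(4\theta^2\al_4)$,
\[
\tau_\gamma(T)\left(\int k_0^\theta\right)^{1/\theta}\leq\,\frac{(1+\theta)^2}{1-\theta}\,.
\]
\end{enumerate}
In the opposite direction, let $d\geq1$, $\al_2<1/2$, $\om^*>0$, and let $k_0\geq0$ be any smooth function. Then the datum $(0,\om^*,\eps k_0)$ has a global smooth solution for all small $\eps>0$.
\end{thm}

The bounds involve no symmetry assumption and do not depend on $u_0$. For any values of the parameters, they force blow-up when $k_0$ has a zero and is large enough. They also give the following statement.

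\begin{cor}\label{c:class}
\begin{enumerate}[(i)]
\item Let $d\geq2$ and $\al_2\geq1/2$. No datum with $\min k_0=0$ and $k_0\not\equiv0$ has a global Lipschitz solution. In particular, for all such data, the solutions of Theorem \ref{t:sob} and those of \cite{CFS} blow up in finite time. This statement is false for every $\al_2<1/2$.
\item Let $d=1$ and $4\al_4(2\al_2-1)>1$. The solution issued from an admissible datum is global if and only if either $\min k_0>0$, or $k_0\equiv0$ and $u_0$ is constant.
\end{enumerate}
\end{cor}

Kolmogorov's own value is $\al_2=7/11$, see \cite{Spa,KK2}. The excluded case $k_0\equiv0$ in (i) is that of the Euler equations.

The proof opposes two facts. A Lipschitz solution transports the zeros of $k$, while diffusion has to fill them. When $u\equiv0$ and $\om_0$ is constant, the second fact is the classical finiteness of the waiting time for the porous medium equation \cite{ACK,Vaz}, which already yields examples of blow-up. The point here is that no velocity field, and no variation of $\om$, can prevent it. To show this we use concave entropies, whose monotonicity was exploited by Mielke \cite{Mie} for a related system, and a continuous version of De Giorgi's level set method based on Nash's inequality \cite{Nash}.

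Let us state what is not proved. We do not identify which of the gradients becomes unbounded at the blow-up time. For $d=1$, the range $1/2\leq\al_2\leq1/2+1/(8\al_4)$ is not classified. For $d\geq2$, we say nothing about global regularity when $\min k_0>0$.

\subsubsection*{Organisation of the paper}
Section \ref{s:tools} gathers the results we quote and some inequalities. The \textsl{a priori} estimates are derived in Section \ref{s:apriori}, and the theorems are proved in Section \ref{s:proof}.

\section{Preliminary tools}\label{s:tools}

We write $\|\cdot\|_p$ for the $L^p$ norm and $\beta:=\sqrt k$. Unless otherwise stated, constants may depend on $d$, $m$ and the parameters.

\subsection{Known results on the model}

We use the following facts, from \cite[Theorem 1.1 and Subsection 3.4]{FG1} and \cite[Theorems 1.1 and 1.2]{CFS}.
\begin{enumerate}[(K1)]
\item A datum has at most one Lipschitz solution on a given time interval.
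\item A smooth admissible datum with $k_0>0$ has a maximal smooth solution, on some interval $[0,T_0[$. If $T_0<+\infty$ and $d\geq2$, then $\|(u,\om,\beta)\|_{W^{2,\infty}}$ is unbounded on $[0,T_0[$. If $T_0<+\infty$ and $d=1$, then $\int_0^{T_0}\mathcal A\,dt=+\infty$, where
\[
\mathcal A:=\big(1+\|\beta\|_\infty^2\big)\big(1+\|\p_x(u,\om,\beta)\|_\infty^2\big).
\]
\item If $d=1$, smooth solutions satisfy, for $0\leq s\leq t\leq T$,
\[
\|(u,\om,\beta)(t)\|_{H^2}^2\leq C\,\|(u,\om,\beta)(s)\|_{H^2}^2\exp\Big(C\int_s^t\mathcal A\Big),
\]
where $C$ depends on $T$ and on upper bounds for $\om$ and $1/\om$.
\end{enumerate}

\subsection{Some inequalities}

If $k\geq0$ belongs to $W^{2,\infty}$, Taylor's formula gives Glaeser's inequality
\begin{equation}\label{eq:gla}
|\nabla k|^2\leq2\,\|\nabla^2k\|_\infty\,k .
\end{equation}
We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{eq:GN}
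\|\nabla^jv\|_{2n/j}\leq C\,\|v\|_\infty^{1-j/n}\,\|v\|_{H^n}^{j/n},\qquad 0\leq j\leq n .
\end{equation}
If $v\in H^1(\T^d)$ vanishes on a set of measure at least $1/3$, the inequalities of Poincar\'e and Nash read
\begin{equation}\label{eq:nash}
\|v\|_2\leq C\|\nabla v\|_2,\qquad\quad \|v\|_2^2\leq C\,\|\nabla v\|_2^{2d/(d+2)}\,\|v\|_1^{4/(d+2)} .
\end{equation}
Finally, we need a weighted variant of \eqref{eq:GN}.

\begin{lemma}\label{l:wGN}
Let $m\geq2$. Let $k\geq0$ and $W$ be smooth, $W$ being vector valued, with $|\nabla k|\leq N\sqrt k$ and $|W|\leq N$. Then, for $0\leq j\leq m$,
\[
\int k\,|\nabla^jW|^2\,|\nabla^{m-j}W|^2\leq C(N)\left(\int k\,|\nabla^mW|^2+\|W\|_{H^{m-1}}^2\right).
\]
\end{lemma}

\begin{proof}
The cases $j=0$ and $j=m$ are trivial. Set $w_j=|\nabla^jW|$ and $H=\|W\|_{H^{m-1}}$, and assume $H>0$. For $1\leq j\leq m$, let
\[
I_j=\int k\,w_j^{2m/j},\qquad A_j=(I_j+H^2)^{j/(2m)},\qquad A_0=1 .
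\]
Take $1\leq j\leq m-1$ and $p=2m/j>2$. An integration by parts and Young's inequality give
\begin{align*}
I_j&\leq C\int k\,w_{j-1}w_j^{p-2}w_{j+1}+C\int\sqrt k\,w_{j-1}w_j^{p-1}\\
&\leq C\int k\,w_{j-1}w_j^{p-2}w_{j+1}+\frac12I_j+C\int w_{j-1}^2w_j^{p-2}.
\end{align*}
Since $2(j-1)+j(p-2)=2(m-1)$, the last integral is at most $CH^2$, by H\"older's inequality and \eqref{eq:GN} with $n=m-1$. By H\"older's inequality for the measure $k\,dx$, the first integral is at most $CA_{j-1}A_{j+1}I_j^{1-j/m}$. Moreover, $H^2\leq A_{j-1}A_{j+1}(I_j+H^2)^{1-j/m}$. Altogether, $A_j^2\leq CA_{j-1}A_{j+1}$.

Thus $j\mapsto\log A_j+C'j^2$ is convex for some $C'$, whence $A_j\leq CA_m^{j/m}$. This means $I_j\leq C(I_m+H^2)$. We conclude by $\int k\,w_j^2w_{m-j}^2\leq I_j^{j/m}I_{m-j}^{1-j/m}$.
\end{proof}

\section{\textsl{A priori} estimates}\label{s:apriori}

\subsection{Pointwise bounds}

Suppose that $f\in L^\infty_t(W^{1,\infty})$ solves $\p_tf+v\cdot\nabla f-\dv(A\nabla f)=q$, with $v,\nabla v,A,q$ bounded. Then $\p_tf\in L^\infty_t(H^{-1})$, and the usual chain rule gives
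\begin{equation}\label{eq:chain}
\frac d{dt}\int F(f)=\int F(f)\dv v-\int A\,F''(f)\,|\nabla f|^2+\int q\,F'(f)
\end{equation}
for $F$ of class $C^1$ and piecewise $C^2$.

Formula \eqref{eq:chain} also holds for $F(f)=f^\theta$, with $0<\theta<1$, provided $f\geq0$, $\nabla\sqrt f$ is bounded and $|A|+|q|\leq Cf$. Indeed, one applies it to $(f+\eps)^\theta$ and uses dominated convergence, since $f^{\theta-1}|\nabla f|^2=4f^\theta|\nabla\sqrt f|^2$.

Define
\[
\ob(t):=\frac{\om^*}{1+\al_2\om^*t},\qquad\lambda(t):=(1+\al_2\om^*t)^{-1/\al_2},
\]
so that $\lambda'=-\ob\lambda$ and $\tau_\gamma'=\al_3\lambda^\gamma/\ob$. Lipschitz solutions satisfy the known bounds (see \cite{MN,FG1})
\begin{equation}\label{eq:max}
\frac{\om_*}{1+\al_2\om_*t}\leq\om\leq\ob(t),\qquad k\geq\lambda(t)\min k_0,\qquad\text{and}\quad |u|\leq\|u_0\|_\infty\ \text{ if }d=1 .
\end{equation}
Each of them follows by applying \eqref{eq:chain}, with $F(f)=f_+^2$, to the difference of its two sides, and then Gr\"onwall's lemma. Testing the first equation with $u$ gives
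\begin{equation}\label{eq:energy}
\|u(t)\|_2^2+2\nu\int_0^t\!\!\int\mu\,|\D u|^2=\|u_0\|_2^2 .
\end{equation}

The next lemma is used for both existence and blow-up.

\begin{lemma}\label{l:traj}
Consider a Lipschitz solution on $[0,T]$ such that $\om$, $1/\om$, $|\nabla u|$ and $|\nabla\beta|$ are at most $N$. There is $h_0=h_0(N)\in\,]0,1]$ such that, along every trajectory $X'=u(t,X)$,
\[
k(t,X(t))\leq2\,k(s,X(s))\qquad\text{whenever}\quad|t-s|\leq h_0 .
\]
In particular, $\|k(t)\|_\infty\leq2^{1+t/h_0}\|k_0\|_\infty$, and $\min k_0=0$ implies $\min k(t)=0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
We regard the solution as a periodic function on $\R^d$. Let $J$ be a compact time interval of length at most $h\leq1$, and let $B=\max_J\beta(t,X(t))$. We may assume $B>0$. Let $\phi_r\geq0$ be a standard mollifier supported in the ball of radius $r=B\sqrt h$, and put
\[
z(t)=\int_{\R^d}k(t,x)\,\phi_r(x-X(t))\,dx .
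\]
For $t\in J$ and $|x-X(t)|\leq r$, we have $\beta+|\nabla k|\leq CB$. Hence $|z(t)-k(t,X(t))|\leq CB^2\sqrt h$. The equation for $k$ gives
\[
z'=\int_{\R^d}\Big(-\big(u-u(t,X)\big)\cdot\nabla k\;\phi_r-\al_3\,\mu\,\nabla k\cdot\nabla\phi_r+\big(\al_4\mu|\D u|^2-k\om\big)\phi_r\Big)dx .
\]
Therefore $|z'|\leq C(rB+B^3/r+B^2)\leq CB^2/\sqrt h$. The oscillation of $k(t,X(t))$ on $J$ is then at most $CB^2\sqrt h$, which is less than $B^2/2$ if $h=h_0$ is small enough.
\end{proof}

\subsection{Lipschitz estimates in one dimension}

When $d=1$ we denote derivatives by subscripts. For a smooth solution with $k>0$, each $f\in\{u,\om,\beta\}$ solves
\begin{equation}\label{eq:f}
f_t+uf_x-c_f(\mu f_x)_x=R_f,
\end{equation}
where $(c_u,c_\om,c_\beta)=(\nu,\al_1,\al_3)$ and
\[
R_u=0,\qquad R_\om=-\al_2\om^2,\qquad R_\beta=\frac\beta\om\Big(\frac{\al_4}2u_x^2+\al_3\beta_x^2\Big)-\frac{\beta\om}2 .
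\]
So $w=f_x$ solves
\begin{equation}\label{eq:w}
w_t+(uw)_x=c_f(\mu w)_{xx}+(R_f)_x .
\end{equation}

\begin{prop}\label{p:lip}
Let $d=1$. Consider a smooth solution with $k>0$ on $[0,T]$, such that $\om$, $1/\om$, $\beta$, $|u_x|$, $|\om_x|$ and $|\beta_x|$ are at most $N$. If $T\leq h_0(N)$, then
\[
\|f_x(t)\|_\infty\leq\|f_x(0)\|_\infty+C(N)\sqrt t\qquad\text{for }f\in\{u,\om,\beta\}\text{ and }t\in[0,T].
\]
\end{prop}

\begin{proof}
We freeze the coefficients along a trajectory, as in the parametrix method. Fix $(t_0,x_0)$. Let $X$ be the trajectory with $X(t_0)=x_0$, and set $b=\beta(t_0,x_0)$ and $y=x-X(t)$. For $t<t_0$, define
\[
V(t)=c_f\int_t^{t_0}\mu(s,X(s))\,ds,\qquad\Gamma(t,x)=(4\pi V)^{-1/2}e^{-y^2/(4V)} .
\]
By Lemma \ref{l:traj}, $\beta(t,X(t))$ is comparable to $b$, so $V(t)$ is comparable to $b^2(t_0-t)$. Since $\Gamma_t+u(t,X)\Gamma_x+c_f\mu(t,X)\Gamma_{xx}=0$, equation \eqref{eq:w} gives
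\[
\frac d{dt}\int_\R w\,\Gamma=\int_\R w\big(u-u(t,X)\big)\Gamma_x+c_f\int_\R w\big(\mu-\mu(t,X)\big)\Gamma_{xx}+\int_\R(R_f)_x\,\Gamma .
\]
We have
\begin{gather*}
|u-u(t,X)|\leq C|y|,\qquad|\mu-\mu(t,X)|\leq C(b|y|+y^2),\\
|(R_\om)_x|\leq C,\qquad|R_\beta|\leq C(b+|y|).
\end{gather*}
When $f=\beta$, we integrate the last term by parts. As $\int_\R|y|^j|\p_x^n\Gamma|=C_{j,n}V^{(j-n)/2}$, we obtain in all cases
\[
\left|\frac d{dt}\int_\R w\,\Gamma\right|\leq C\Big(1+\frac b{\sqrt V}\Big)\leq\frac C{\sqrt{t_0-t}}\,.
\]
The integral $\int_\R w\Gamma$ is at most $\|w(0)\|_\infty$ in absolute value at $t=0$, and it tends to $w(t_0,x_0)$ as $t\to t_0$. The result follows.
\end{proof}

\subsection{Higher order estimates}

Let $d\geq1$ and $m>1+d/2$, so that $m\geq2$. We set
\begin{gather*}
\mathcal N=\max\big\{\|\om\|_\infty,\|1/\om\|_\infty,\|\nabla u\|_\infty,\|\nabla\om\|_\infty,\|k\|_\infty,\|\nabla^2k\|_\infty\big\},\\
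E_1=\sum_{|\xi|=m}\|\p^\xi(u,\om)\|_2^2,\qquad E_2=\sum_{|\xi|=m+1}\|\p^\xi k\|_2^2 .
\end{gather*}

\begin{prop}\label{p:sob}
For every $N$, there are $\Lambda,C\geq1$ with the following property. For every smooth solution, as long as $\mathcal N\leq N$, the quantity $\mathcal E:=1+\|u\|_2^2+\Lambda E_1+E_2$ satisfies $\mathcal E'\leq C\mathcal E$.
\end{prop}

\begin{proof}
All constants may depend on $N$. Put $g=1/\om$ and
\begin{gather*}
E=1+\|(u,\om)\|_{H^m}^2+\|k\|_{H^{m+1}}^2,\\
D_1=\sum_{|\xi|=m}\int\mu\big(|\D\p^\xi u|^2+|\nabla\p^\xi\om|^2\big),\qquad D_2=\sum_{|\xi|=m+1}\int\mu\,|\nabla\p^\xi k|^2 .
\end{gather*}
We have $E\leq C(1+\|u\|_2^2+E_1+E_2)$, and \eqref{eq:gla} gives
\begin{equation}\label{eq:small}
k+|\nabla k|\leq C\sqrt\mu .
\end{equation}

\emph{Step 1: counting derivatives.} A \emph{monomial} is a product of derivatives of $u,\om,g,k$, in which $u$ is always differentiated. A derivative of order $j$ has \emph{weight} $(j-1)_+$ if it falls on $u$, $\om$ or $g$, and $(j-2)_+$ if it falls on $k$. The weight of a monomial is the sum of the weights of its factors.

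A factor of weight $i$ is a derivative of order $i$ of a function bounded by $C$ in $L^\infty$ and by $C\sqrt E$ in $H^{m-1}$. By \eqref{eq:GN} and H\"older's inequality, it follows that
\begin{equation}\label{eq:tame}
\|M\|_2\leq C\sqrt E\qquad\text{for every monomial $M$ of weight at most }m-1 .
\end{equation}
We call a monomial $M$ \emph{good} in either of two cases:
\begin{enumerate}[(I)]
\item it has weight at most $m-1$ and contains a factor $k$ or $\p_ik$;
\item it has weight at most $m-2$.
\end{enumerate}
Let $Z$ be a component of $\D\p^\xi u$ or $\nabla\p^\xi\om$ with $|\xi|=m$, or of $\nabla\p^\xi k$ with $|\xi|=m+1$. If $M$ is good, then
\begin{equation}\label{eq:good}
\Big|\int MZ\Big|\leq C\sqrt E\,\|\sqrt\mu\,Z\|_2+CE .
\end{equation}
In case (I), this follows from \eqref{eq:small} and \eqref{eq:tame}. In case (II), we integrate by parts once and use \eqref{eq:tame}, since a derivative raises the weight by at most $1$.

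\emph{Step 2: the estimate for $u$ and $\om$.} Let $|\xi|=m$. Let $Gf=\D u$ if $f=u$, and $Gf=\nabla\om$ if $f=\om$. We apply $\p^\xi$ to the equation for $f$ and test with $\p^\xi f$. The pressure disappears, and the main transport term is bounded by $CE$. The commutator $[\p^\xi,u\cdot\nabla]f$ and $\p^\xi(\om^2)$ are sums of monomials of weight at most $m-1$, so they contribute at most $CE$.

Besides the dissipation, the diffusion produces the terms
\[
\p^ag\;\p^bk\;G\p^pf,\qquad a+b+p=\xi,\quad p\neq\xi,
\]
tested against $G\p^\xi f$. Their weight is $(|a|-1)_++(|b|-2)_++|p|$. They are good, by (I) if $|b|\leq1$ and by (II) if $|b|\geq2$. From \eqref{eq:good} and Young's inequality, we get
\begin{equation}\label{eq:E1}
E_1'+\min\{\nu,\al_1\}\,D_1\leq CE .
\end{equation}

\emph{Step 3: the estimate for $k$.} Let $|\xi|=m+1$. We apply $\p^\xi$ to the equation for $k$ and test with $\p^\xi k$. The identity
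\[
\p_i\p_ju_l=\p_i(\D u)_{jl}+\p_j(\D u)_{il}-\p_l(\D u)_{ij}
\]
shows that $\|\sqrt\mu\,\p^\xi u\|_2^2\leq CD_1$. Also, $\p^\xi g+g^2\p^\xi\om$ is a sum of monomials of weight at most $m-1$. Hence
\begin{equation}\label{eq:top}
\|\sqrt\mu\,\p^\xi(u,\om,g)\|_2^2\leq C(D_1+E).
\end{equation}

The main transport term is again bounded by $CE$. All monomials in $[\p^\xi,u\cdot\nabla]k$ and $\p^\xi(k\om)$ have weight at most $m-1$, except $\p^\xi u\cdot\nabla k$ and $k\,\p^\xi\om$. These two are controlled by \eqref{eq:small} and \eqref{eq:top}. So transport and damping contribute at most $C(D_1+E)$.

The diffusion produces, besides the dissipation, the terms
\[
\p^ag\;\p^bk\;\nabla\p^pk,\qquad a+b+p=\xi,\quad p\neq\xi,
\]
tested against $\nabla\p^\xi k$. If $a=\xi$, then \eqref{eq:small} and \eqref{eq:top} bound the contribution by $C\sqrt{(D_1+E)D_2}$. All other terms are good. Indeed, (I) applies if $p=0$ and $b\neq0$, or if $p\neq0$ and $|b|\leq1$, while (II) applies if $p\neq0$ and $|b|\geq2$.

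In the production term, we move one derivative onto $\p^\xi k$. We are left with the terms
\[
\p^ag\;\p^bk\;\D\p^pu:\D\p^qu,\qquad|a|+|b|+|p|+|q|=m,
\]
tested against a component of $\nabla\p^\xi k$. If $|b|\geq2$, they are good by (II). If $|b|\leq1$ and $(a,b)\neq(0,0)$, they are good by (I). If $a=b=0$, Lemma \ref{l:wGN} with $W=\D u$ bounds the contribution by $C\sqrt{(D_1+E)D_2}$.

Summing up and using Young's inequality, we find
\begin{equation}\label{eq:E2}
E_2'+\al_3D_2\leq C(D_1+E).
\end{equation}
We add \eqref{eq:E2} to $\Lambda$ times \eqref{eq:E1}, with $\Lambda$ large enough to absorb $CD_1$. Together with \eqref{eq:energy}, this proves the proposition.
\end{proof}

\subsection{Large time estimates in one dimension}

\begin{prop}\label{p:glob}
Let $d=1$ and $T<+\infty$. Consider a smooth solution on $[0,T']$, with $T'\leq T$ and $k_0>0$. Then
\[
\max_{[0,T']\times\T}k+\int_0^{T'}\|(u,\om,k)\|_{H^2}^2\,dt\leq C,
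\]
where $C$ depends only on $T$, the parameters, and upper bounds for $\|(u_0,\om_0,k_0)\|_{W^{1,\infty}}$, $1/\om_*$ and $1/\min k_0$.
\end{prop}

\begin{proof}
Constants have the dependence given in the statement. By \eqref{eq:max}, $|u|$, $\om$ and $1/\om$ are bounded, and $k,\nu\mu,\al_1\mu\geq\delta$ for some constant $\delta\in\,]0,1]$. Let $K=2+\max k$, the maximum being over $[0,T']\times\T$.

We will show that $e^{\sigma k}$ is bounded in $L^1$ for some $\sigma>0$, while $\|k_x\|_2$ grows subexponentially in $K$. Together, these facts bound $K$.

\emph{Step 1: exponential integrability.} We use a weight depending on $u$, a standard device for triangular parabolic systems. Let $\varphi=1+\eps u^2$ and $J=\int e^{\sigma k}\varphi$. Dropping the damping term, we compute
\[
J'\leq-\int\mu\,e^{\sigma k}\Big[\al_3\sigma^2\varphi\,k_x^2+2(\al_3+\nu)\,\eps\sigma\,u\,u_xk_x+(2\nu\eps-\al_4\sigma\varphi)\,u_x^2\Big]+\int e^{\sigma k}\varphi\,u_x .
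\]
Choose $\eps>0$ so that $\eps u^2\leq1$ and $(\al_3+\nu)^2\eps u^2\leq\al_3\nu/2$, and take $\sigma=\nu\eps/(4\al_4)$. By Young's inequality, the bracket is at least $\nu\eps u_x^2$. Moreover, $\varphi|u_x|\leq\nu\eps\mu u_x^2+1/(\nu\eps\mu)$. Thus $J'\leq CJ$, and
\begin{equation}\label{eq:exp}
\int e^{\sigma k}\leq C\qquad\text{on }[0,T'] .
\end{equation}

\emph{Step 2: a H\"older estimate with explicit exponent.} We claim that there is a constant $c_0>0$ such that
\begin{equation}\label{eq:morrey}
\int_{x_0-r}^{x_0+r}\big(|u_x|+|\om_x|\big)(t_0,x)\,dx\leq C\sqrt K\;r^{c_0/\sqrt K}
\end{equation}
for all $(t_0,x_0)$ and all $0<r\leq1$.

Let $f\in\{u,\om\}$, $w=f_x$ and $a=c_f\mu$. Then $\delta\leq a\leq L$, with $L=CK\geq1$. Since $(R_\om)_x=-2\al_2\om\,\om_x$, equation \eqref{eq:w} and Kato's inequality give
\begin{equation}\label{eq:kato}
|w|_t+(u|w|)_x\leq(a|w|)_{xx}\qquad\text{in the sense of distributions.}
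\end{equation}
Put $\rho=\sqrt{\delta/L}\leq1$. Define an even function $\Phi\in W^{2,\infty}(\R)$ by
\[
\Phi(y)=2e^{1-y/2}\quad\text{for }y\geq2,\qquad\quad\Phi'(y)=-\min\{y/\rho,1\}\quad\text{for }0\leq y\leq2 .
\]
Then $2\leq\Phi\leq4$ on $[-2,2]$, and $|\Phi'|\leq\Phi/2$ everywhere. Furthermore,
\[
\frac\rho8\,\Phi+\frac y2\,\Phi'+b\,\Phi''\leq0\qquad\text{a.e., for all }b\in[\rho^2,1].
\]
Indeed, the left-hand side is at most $\rho/2-\rho$ on $]0,\rho[$, at most $\rho/2-y/2$ on $]\rho,2[$, and at most $(\frac18-\frac12+\frac14)\Phi$ on $]2,+\infty[$.

For $t\leq t_0$, set $s=t_0-t+r^2/L$ and
\[
\phi(t,x)=s^{-\rho/8}\,\Phi\big((x-x_0)/\sqrt{Ls}\big).
\]
The preceding inequalities give $\phi_t+a\phi_{xx}\leq0$ and $|u\phi_x|\leq Cs^{-1/2}\phi$. We test \eqref{eq:kato} with $\phi$ on $\R$ and apply Gr\"onwall's lemma, noting that $\int_0^{t_0}s^{-1/2}dt\leq C$. This yields
\[
2\Big(\frac{r^2}L\Big)^{-\rho/8}\int_{x_0-r}^{x_0+r}|w(t_0)|\leq C\int_\R|w(0)|\,\phi(0)\leq C\sqrt L .
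\]
Since $\rho/4\geq c_0/\sqrt K$ for a constant $c_0>0$, we obtain \eqref{eq:morrey}.

\emph{Step 3: interpolation.} From now on, $P$ denotes any quantity of the form $CK^n$, with $C,n\geq1$ independent of $K$ and $r$. Set $\zeta=r^{c_0/\sqrt K}\leq1$ and
\[
S_1=\|u_t\|_2^2+\|\om_t\|_2^2,\quad S_2=\|k_t\|_2^2,\quad Q_1=\|u_x\|_4^4+\|\om_x\|_4^4,\quad Q_2=\|k_x\|_4^4 .
\]
The equations give
\begin{equation}\label{eq:flux}
\begin{aligned}
\|(\mu u_x)_x\|_2^2+\|(\mu\om_x)_x\|_2^2&\leq C\big(S_1+\sqrt{Q_1}+1\big),\\
\|(\mu k_x)_x\|_2^2&\leq P\big(S_2+\sqrt{Q_2}+Q_1+1\big).
\end{aligned}
\end{equation}
On an interval $I$ of length $r$, we have the Gagliardo--Nirenberg inequality
\[
\|F\|_{L^4(I)}^4\leq C\|F\|_{L^1(I)}^2\|F_x\|_{L^2(I)}^2+Cr^{-3}\|F\|_{L^1(I)}^4 .
\]
We apply it to $F=\mu u_x$ and $F=\mu\om_x$, for which $\|F\|_{L^1(I)}\leq P\zeta$ by \eqref{eq:morrey}. We then sum over $O(1/r)$ intervals covering $\T$ with bounded overlap.

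For $F=\mu k_x$, we use instead the identity $\int F^4/\mu=\int F^3k_x=-3\int kF^2F_x$, which gives $\|F\|_4^4\leq P\|F_x\|_2^2$. By \eqref{eq:flux} and Young's inequality, we conclude that
\begin{equation}\label{eq:Q}
Q_1\leq P\zeta^2S_1+Pr^{-4},\qquad\quad Q_2\leq P(S_2+Q_1+1).
\end{equation}

\emph{Step 4: closing the estimates.} Define
\[
H_1=\int\mu\,(\nu u_x^2+\al_1\om_x^2),\qquad H_2=\al_3\int\frac{(kk_x)^2}\om .
\]
We test the equations for $u$ and $\om$ with $2u_t$ and $2\om_t$. As $|\mu_t|\leq P(|k_t|+|\om_t|)$, we get
\begin{equation}\label{eq:H1}
H_1'+S_1\leq P\sqrt{(S_1+S_2)\,Q_1}+C(1+Q_1).
\end{equation}
We test the equation for $k$ with $2kk_t$. Since $(kk_t)_x=(kk_x)_t$, we get
\[
H_2'+2\int k\,k_t^2=-\al_3\int\om_t\,\mu^2k_x^2+2\int\big(\al_4\mu u_x^2-k\om-uk_x\big)\,k\,k_t ,
\]
whence $H_2'+\delta S_2\leq P\sqrt{S_1Q_2}+P(1+Q_1+\sqrt{Q_2})$. By \eqref{eq:Q} and Young's inequality, there is a fixed $A\geq1$, of the form $P$, such that
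\begin{equation}\label{eq:H2}
H_2'+\frac\delta2S_2\leq A\,(S_1+r^{-4}).
\end{equation}
Next, \eqref{eq:H1} and \eqref{eq:Q} give, for a fixed $P_1\geq1$ of the form $P$,
\[
H_1'+S_1\leq\frac\delta{16A}(S_1+S_2)+P_1\zeta^2S_1+Pr^{-4}.
\]
We now choose $r$ so that $P_1\zeta^2=1/4$. Then $\log(1/r)\leq C\sqrt K\log K$. Adding $4A$ times the last inequality to \eqref{eq:H2}, we obtain
\[
(4AH_1+H_2)'+AS_1+\frac\delta4S_2\leq Pr^{-4}.
\]
Therefore
\begin{equation}\label{eq:fin}
\sup_{[0,T']}\|k_x\|_2^2+\int_0^{T'}(S_1+S_2)\,dt\leq\exp\big(C\sqrt K\log K\big).
\end{equation}
At a time when $k$ reaches its maximum, \eqref{eq:fin} implies that $k\geq K-3$ on an interval of length at least $\exp(-C\sqrt K\log K)$. Comparing with \eqref{eq:exp}, we find $\sigma K\leq C+C\sqrt K\log K$. Hence $K\leq C$.

Now \eqref{eq:fin}, \eqref{eq:Q} and \eqref{eq:flux} bound $f_x$ in $L^4_{t,x}$ and $(\mu f_x)_x$ in $L^2_{t,x}$, for $f\in\{u,\om,k\}$. Since $\mu f_{xx}=(\mu f_x)_x-\mu_xf_x$, the proof is complete.
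\end{proof}

\section{Proof of the main results}\label{s:proof}

Uniqueness always follows from (K1).

\subsection{Local existence}\label{ss:local}

\begin{proof}[Proof of Theorem \ref{t:lip}, except (c)]
We mollify $u_0$, $\om_0$ and $\beta_0$ with a non-negative kernel at scale $\eps\in\,]0,1]$, and add $\eps$ to the last function. Let $(u^\eps,\om^\eps,k^\eps)$ be the smooth solution given by (K2). It satisfies $k^\eps>0$ by \eqref{eq:max}.

Let $N_0\geq1$ bound, at $t=0$ and uniformly in $\eps$, the six quantities listed in Proposition \ref{p:lip}. Put $N=2N_0$. As long as these quantities are at most $N$ and $t\leq h_0(N)$, we have
\begin{gather*}
\om^\eps\leq N_0,\qquad1/\om^\eps\leq N_0+\al_2t,\qquad\beta^\eps\leq\sqrt2\,N_0,\\
|u^\eps_x|,\ |\om^\eps_x|,\ |\beta^\eps_x|\leq N_0+C(N)\sqrt t,
\end{gather*}
by \eqref{eq:max}, Lemma \ref{l:traj} and Proposition \ref{p:lip}. By continuity and (K2), the solutions exist and satisfy the bound $N$ on an interval $[0,T_1]$ depending only on $N_0$.

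The family $(u^\eps,\om^\eps,k^\eps)$ is thus bounded in $L^\infty_t(W^{1,\infty})$, and its time derivatives are bounded in $L^\infty_t(H^{-1})$. A subsequence converges uniformly to some $(u,\om,k)$, and the gradients converge weakly-$*$. The limit satisfies the same bounds. This suffices to pass to the limit in every term except $\mu^\eps(u^\eps_x)^2$.

In particular, $u$ solves the first equation, so it satisfies \eqref{eq:energy}. Comparing with \eqref{eq:energy} for $u^\eps$, we see that the $L^2_{t,x}$ norm of $\sqrt{\mu^\eps}\,u^\eps_x$ converges to that of its weak limit $\sqrt\mu\,u_x$. The convergence is therefore strong, and the remaining term passes to the limit too. This proves existence and (a).

Suppose that $T^*<+\infty$ and that the gradients stay bounded. By \eqref{eq:max} and Lemma \ref{l:traj}, so do $u$, $\om$, $1/\om$ and $\beta$. Then (a), applied at a time close to $T^*$, extends the solution beyond $T^*$. This contradiction proves (b).
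\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sob}]
Write $Y=H^m\times H^m\times H^{m+1}$ and $\mathcal C=C^1\times C^1\times C^2$. We mollify $u_0$, $\om_0$ and $k_0$ with a non-negative kernel, and add $\eps$ to the last function. These data converge to $(u_0,\om_0,k_0)$ in $Y$, hence in $\mathcal C$. Let $(u^\eps,\om^\eps,k^\eps)$ be given by (K2), and let $N=\mathcal N(0)+2$. For small $\eps$, we have $\mathcal N^\eps(0)\leq N-1$.

As long as $\mathcal N^\eps\leq N$ and $t\leq1$, Proposition \ref{p:sob} bounds the solutions in $Y$, uniformly in $\eps$. Their time derivatives are then bounded in $L^2$, the pressure being removed by the Leray projector. By interpolation, the solutions are H\"older continuous in time with values in $\mathcal C$, uniformly in $\eps$. So $\mathcal N^\eps$ cannot reach $N$ before a time $T_1>0$ which depends only on $N$ and on the norm of the datum in $Y$.

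The smooth solutions cannot break down before $T_1$ either. Indeed, for fixed $\eps$, Proposition \ref{p:sob} with larger values of $m$ bounds all their derivatives, and $k^\eps\geq\eps\lambda(t)$. So (K2) applies.

By Ascoli's theorem, a subsequence converges in $C([0,T_1];\mathcal C)$ to a solution, which is bounded and weakly continuous with values in $Y$. By \eqref{eq:gla}, it is a Lipschitz solution. Iterating gives the maximal solution.

Suppose now that $T^\sharp<+\infty$ and that $\nabla u$, $\nabla\om$ and $\nabla^2k$ stay bounded. By \eqref{eq:max}, \eqref{eq:gla} and Lemma \ref{l:traj}, there is a new constant $N$ such that $\mathcal N\leq N-1$ on $[0,T^\sharp[$. Define $\mathcal E$ with the constant $\Lambda$ which corresponds to this $N$.

We restart the construction at a time $s<T^\sharp$. The approximations converge to our solution in $\mathcal C$, on an interval whose length is bounded below when $s$ ranges in a compact subset of $[0,T^\sharp[$. On that interval they satisfy $\mathcal N^\eps\leq N$ for small $\eps$. By Proposition \ref{p:sob} and weak lower semicontinuity, $\mathcal E(t)\leq e^{C(t-s)}\mathcal E(s)$ there, with $C$ depending only on $N$.

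Chaining these inequalities gives $\mathcal E(t)\leq e^{Ct}\mathcal E(0)$ on $[0,T^\sharp[$. So the solution is bounded in $Y$ and extends beyond $T^\sharp$, a contradiction.
\end{proof}

\subsection{Global existence in one dimension}

\begin{proof}[Proof of Theorem \ref{t:lip}(c)]
Let $\min k_0>0$ and fix $T>T_1$, where $T_1$ and the approximate solutions are those of the first proof in Subsection \ref{ss:local}. Proposition \ref{p:glob} applies to them with a constant independent of $\eps$. As $k^\eps$ has a uniform positive lower bound, the integral of $\mathcal A^\eps$ is uniformly bounded. By (K2), the approximate solutions exist on $[0,T]$.

By Proposition \ref{p:glob} again, there are times $t_\eps\leq T_1$ at which $\|(u^\eps,\om^\eps,\beta^\eps)\|_{H^2}$ is uniformly bounded. Then (K3) gives a uniform $H^2$ bound on $[t_\eps,T]$. Combined with the Lipschitz bound on $[0,T_1]$, this is a uniform Lipschitz bound on $[0,T]$. We pass to the limit as before and obtain $T^*\geq T$.
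\end{proof}

\subsection{The blow-up mechanism}

We first show that a divergence-free drift cannot keep a zero from being filled.

\begin{prop}\label{p:fill}
There is $C_d>0$, depending only on $d$, with the following property. Let $\kappa\geq0$ be continuous on $[0,C_d]\times\T^d$, with $\nabla\sqrt\kappa$ bounded and $\int\kappa(0)=1$. Assume that
\[
\p_s\kappa+v\cdot\nabla\kappa-\dv(a\,\kappa\nabla\kappa)=q\,\kappa,
\]
where $v,\nabla v,a,q$ are bounded, $\dv v=0$, $a\geq1$ and $q\geq0$. Then $\min\kappa(s)\geq1/64$ for some $s\leq C_d$.
\end{prop}

\begin{proof}
All constants depend only on $d$. The drift gives no contribution to \eqref{eq:chain}. In particular, $\int\kappa(s)\geq1$ for all $s$.

\emph{Step 1: $\kappa$ becomes large on half of the torus.} Let $y=\int\sqrt\kappa$. By \eqref{eq:chain},
\[
y'\geq\frac14\int\kappa^{-1/2}|\nabla\kappa|^2=\frac49\,\|\nabla\kappa^{3/4}\|_2^2 .
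\]
At any time when $|\{\kappa\geq1/4\}|\leq1/2$, we may apply \eqref{eq:nash} to $(\kappa^{3/4}-4^{-3/4})_+$. This gives $\|\kappa^{3/4}\|_2\leq\frac12+C\|\nabla\kappa^{3/4}\|_2$. By Jensen's inequality, $\|\kappa^{3/4}\|_2^2\geq\max\{1,y^3\}$. At such times, therefore, $y'\geq c\,(1+y^3)$.

Since $\int_0^\infty dy/(1+y^3)$ is finite, this differential inequality cannot hold on $[0,\Sigma_1]$ if $\Sigma_1$ is a large enough constant. So $|\{\kappa(s_1)\geq1/4\}|>1/2$ for some $s_1\leq\Sigma_1$.

\emph{Step 2: $\kappa$ stays large on a third of the torus.} By \eqref{eq:chain}, the integral $\int(\frac14-\kappa)_+^2$ is non-increasing. It is at most $1/32$ at time $s_1$. For $s\geq s_1$, we deduce $|\{\kappa<1/32\}|\leq32/49$, hence
\begin{equation}\label{eq:third}
|\{\kappa(s)\geq1/32\}|\geq1/3 .
\end{equation}

\emph{Step 3: the low values disappear.} Let $\Sigma\geq1$ be a constant to be chosen. For $s\in[s_1,s_1+\Sigma]$, set
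\[
h(s)=\frac1{32}-\frac{s-s_1}{64\,\Sigma},\qquad f=(h-\kappa)_+,\qquad Z=\int f^2 .
\]
Applying \eqref{eq:chain} to $h-\kappa$, we find
\[
Z'\leq-\frac1{32}I_1-2I_2,\qquad\text{where}\quad I_1=\frac1\Sigma\int f,\quad I_2=\int\kappa\,|\nabla f|^2 .
\]
The function $g=(h^{3/2}-\kappa^{3/2})_+$ satisfies
\[
\sqrt h\,f\leq g\leq\tfrac32\sqrt h\,f,\qquad|\nabla g|^2=\tfrac94\,\kappa\,|\nabla f|^2 .
\]
By \eqref{eq:third}, it vanishes on a set of measure at least $1/3$. As $1/64\leq h\leq1/32$, Nash's inequality \eqref{eq:nash} for $g$ gives
\[
Z\leq C\,I_2^{d/(d+2)}(\Sigma I_1)^{4/(d+2)}\leq C\,\Sigma^{4/(d+2)}(I_1+I_2)^{(d+4)/(d+2)} .
\]
Hence $Z'\leq-c\,\Sigma^{-4/(d+4)}Z^{(d+2)/(d+4)}$. In other words, as long as $Z>0$,
\[
\big(Z^{2/(d+4)}\big)'\leq-c'\,\Sigma^{-4/(d+4)} .
\]
Now $Z(s_1)\leq1$. Choosing $\Sigma$ with $c'\Sigma^{d/(d+4)}\geq1$, we get $Z(s_1+\Sigma)=0$, that is, $\kappa(s_1+\Sigma)\geq1/64$. We take $C_d=\Sigma_1+\Sigma$.
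\end{proof}

\begin{proof}[Proof of Theorem \ref{t:blow}]
For (a) and (b), we may assume $k_0\not\equiv0$. By Lemma \ref{l:traj}, $k(t)$ has a zero for every $t\in[0,T]$.

\emph{Proof of (a).} Let $M=\int k_0$, and define $\kappa$ by
\[
k(t,x)=M\,\lambda(t)\,\kappa(s,x),\qquad s=M\,\tau_1(t).
\]
Then $\int\kappa(0)=1$, and $\kappa$ solves the equation of Proposition \ref{p:fill} with
\[
v=\frac u{M\tau_1'},\qquad a=\frac\ob\om,\qquad q=\frac1{M\tau_1'}\Big(\ob-\om+\frac{\al_4}\om|\D u|^2\Big).
\]
By \eqref{eq:max}, $a\geq1$ and $q\geq0$. If $M\tau_1(T)\geq C_d$, the proposition shows that $k$ is strictly positive at some time in $[0,T]$. This is impossible.

\emph{Proof of (b).} Here the drift is compressible, and we control it with the production term. Let $y=\int k^\theta$. By \eqref{eq:chain},
\[
y'=\al_3\,\theta(1-\theta)\int\frac{k^{\theta-1}k_x^2}\om+\int k^\theta\Big(u_x+\frac{\theta\al_4}\om u_x^2-\theta\om\Big).
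\]
Minimising in $u_x$, we see that the last bracket is at least $-\theta\gamma\om\geq-\theta\gamma\ob$.

The function $k^{(1+\theta)/2}$ has a zero, and the first Dirichlet eigenvalue of an interval of length $2\pi$ is $1/4$. With Jensen's inequality, this gives
\[
\int k^{\theta-1}k_x^2=\frac4{(1+\theta)^2}\int\big|\p_xk^{(1+\theta)/2}\big|^2\geq\frac1{(1+\theta)^2}\int k^{1+\theta}\geq\frac{y^{1+1/\theta}}{(1+\theta)^2}\,.
\]
It follows that $z=y^{1/\theta}\lambda^{-\gamma}$ satisfies
\[
z'\geq\frac{1-\theta}{(1+\theta)^2}\;\tau_\gamma'\;z^2 .
\]
Integrating $(-1/z)'$ over $[0,T]$ yields (b).

\emph{Proof of the last assertion.} By Theorem \ref{t:sob}, the datum $(0,\om^*,k_0)$ has a smooth solution on some interval $[0,t_1]$. By \eqref{eq:energy} and \eqref{eq:max}, $u\equiv0$ and $\om\equiv\ob$. Hence $k=\lambda(t)\,\kappa(\tau_1(t),x)$, where $\kappa\geq0$ is a smooth solution of $\p_s\kappa=\dv(\kappa\nabla\kappa)$ on $[0,\tau_1(t_1)]$. By scaling,
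\[
\Big(0,\ \ob(t),\ \eps\,\lambda(t)\,\kappa\big(\eps\tau_1(t),x\big)\Big)
\]
solves \eqref{eq:K} with datum $(0,\om^*,\eps k_0)$, as long as $\eps\tau_1(t)\leq\tau_1(t_1)$. If $\al_2<1/2$, the function $\tau_1$ is bounded, so this holds for all $t\geq0$ when $\eps$ is small.
\end{proof}

The last construction is valid for every $\al_2$. It shows that the dependence on the size of $k_0$ in Theorem \ref{t:blow}(a) is optimal.

\begin{proof}[Proof of Corollary \ref{c:class}]
If $\al_2\geq1/2$, then $\tau_1$ is unbounded, and Theorem \ref{t:blow}(a) rules out global Lipschitz solutions. The solutions of Theorem \ref{t:sob} and of \cite{CFS} are Lipschitz solutions. If $\al_2<1/2$, the last assertion of Theorem \ref{t:blow} provides counterexamples. This proves (i).

Under the hypothesis of (ii), we have $1+1/(4\theta^2\al_4)\leq2\al_2$ for some $\theta<1$. For this $\theta$, the function $\tau_\gamma$ is unbounded. Hence $T^*<+\infty$ whenever $\min k_0=0$ and $k_0\not\equiv0$. If $\min k_0>0$, then $T^*=+\infty$ by Theorem \ref{t:lip}(c).

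Finally, if $k_0\equiv0$, then $k\equiv0$ by Lemma \ref{l:traj}, and $u$ solves the inviscid Burgers equation. Its characteristics cross in finite time unless the periodic function $u_0$ is constant. When $u_0$ is constant, $\om$ solves $\om'=-\al_2\om^2$ along parallel lines, and the solution is global.
\end{proof}

\end{document}
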